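\documentclass[12pt]{article}
\title{Uniqueness of Crepant Resolutions by Orders of Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rque}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\cO{{\mathcal O}}

\begin{document}
\maketitle

\noindent{\em Running title:} Crepant resolutions and orders of vanishing.
\medskip

\noindent{\em Abstract:} We give an elementary proof of the theorem of Fu and Namikawa on the uniqueness of the crepant resolution of a product. It compares local equations of divisors along a valuation and uses neither ample divisors nor the base point free theorem. The resolutions need not be projective.
\medskip

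\noindent{\em Classification:} 14E15
\medskip

\noindent{\em Titre en fran\c{c}ais:} Unicit\'e des r\'esolutions cr\'epantes par les ordres d'annulation.
\medskip

\noindent{\em R\'esum\'e:} Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Fu et Namikawa sur les r\'esolutions cr\'epantes d'un produit, sans hypoth\`ese de projectivit\'e.
\medskip

\noindent{\em Mots cl\'es:} r\'esolutions cr\'epantes, valuations

\section{Introduction}

A variety in this note is an integral separated scheme of finite type over $\cit$, and its points need not be closed. A {\em resolution} of a normal variety $W$ is a proper birational morphism $\pi: X\to W$ from a smooth variety. A prime divisor of $X$ is {\em exceptional} if its image has codimension at least 2. Every other prime divisor of $X$ is the strict transform $D'$ of a prime divisor $D$ of $W$. The variety $W$ is {\em locally $\qit$-factorial} if each such $D$ has a positive multiple which is Cartier.

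\begin{Def}
(i) When $K_W$ is Cartier, $\pi$ is {\em crepant} if $K_X=\pi^*K_W$. In other words, local generators of $\cO_W(K_W)$ pull back to top-degree forms without zeros or poles.

(ii) Two resolutions $\pi:X\to W$ and $\pi^+:X^+\to W$ are {\em isomorphic} if the birational map $(\pi^+)^{-1}\circ\pi$ and its inverse are both morphisms.
\end{Def}

Our aim is a short proof of the following result. For projective resolutions it is Theorem 2.2 of B. Fu and Y. Namikawa \cite{FN}.
\vspace{0.2cm}

{\bf Theorem (\ref{main})}. For $1\le i\le k$, let $\pi_i:X_i\to W_i$ be a crepant resolution of a normal variety, with exceptional locus a prime divisor $E_i$. If $W=\prod_i W_i$ is locally $\qit$-factorial, then $\prod_i\pi_i$ is, up to isomorphism, the only crepant resolution of $W$.
\vspace{0.2cm}

Earlier uniqueness theorems are due to D. Kaledin for certain symplectic quotients (Theorem 1.9 \cite{Ka}) and to Fu for symmetric products of symplectic surfaces \cite{Fu}. Their method is to exhibit a projective resolution as a blow-up. The proof in \cite{FN} starts from the purity of the exceptional locus and the existence of a relatively ample exceptional divisor (1.40 and 1.42 \cite{Deb}). Such a divisor on a second resolution is shown to be relatively nef on $\prod_i X_i$, and the base point free theorem and a relative Proj then give a morphism between the two resolutions. One can avoid the base point free theorem by observing that this divisor is even relatively ample on the product and arguing as in \cite{MM}, but the ample divisors and the relative Proj remain. More recently, products of symplectic singularities have been studied through Mori dream spaces (Section 5 \cite{BCRSW}), and non-projective crepant resolutions through Cox rings (see \cite{Hub}).

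The proof in Section 2 involves no ampleness, intersection numbers or graded rings. We evaluate a valuation on the local equations of divisors in the two resolutions and obtain one linear relation. Two choices of a divisor in this relation give opposite inequalities, and it follows that the two resolutions have the same local rings. The background needed is the valuative criterion of properness, the existence of local equations for divisors on a smooth variety, and the following property of normal varieties:
\begin{itemize}
\item[(N)] a rational function is regular at a point if and only if its divisor of poles does not pass through that point.
\end{itemize}

The two lemmas below are classical, and we include their proofs. The second is the opening step in the usual proof of van der Waerden's purity theorem (II.4.4 \cite{Sha}, 1.40 \cite{Deb}). Comparing two birational models along a valuation is also familiar from the theory of flips, where the sign comes from the negativity lemma (3.38 and 3.39 \cite{KM}). Here the signs come directly from Lemma \ref{avoid}; we know of no earlier proof of the theorem along these lines.

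\section{Products of singularities}

We identify the function field of any resolution of $W$ with $\cit(W)$.

\begin{Lem}\label{same}
Let $X\to W$ and $X^+\to W$ be crepant resolutions. Then the prime divisors of $X$ and those of $X^+$ define the same valuations of $\cit(W)$.
\end{Lem}
\begin{proof}
By the valuative criterion, the domain of $\phi:X\dashrightarrow X^+$ contains every point of codimension 1. A local generator of $\cO_W(K_W)$ gives nowhere vanishing top-degree forms $\omega$ on $X$ and $\omega^+$ on $X^+$, locally over $W$, with $\phi^*\omega^+=\omega$. So the Jacobian of $\phi$ has no zero on its domain, and $\phi$ has finite fibers there. Hence $\phi$ sends a point of codimension 1 to a point of codimension 1. The two local rings are valuation rings of $\cit(W)$ and one dominates the other, so they are equal. The same applies to $\phi^{-1}$.
\end{proof}

\begin{Lem}\label{avoid}
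Let $\rho:Y\to V$ be a resolution of a normal variety, $E$ an exceptional prime divisor and $y$ any point of $Y$. Then there is a prime divisor $D\subset V$ such that $\rho(E)\subset D$ and $y\notin D'$.
\end{Lem}
\begin{proof}
Embed an affine neighborhood of $y$ in an affine space, and let $\eta$ be the generic point of $\rho(E)$. If all the coordinate functions belonged to $\cO_{V,\eta}$, then $\rho^{-1}$ would be regular at $\eta$, so $\rho$ would be an isomorphism over a neighborhood of $\eta$ and could not contract $E$. By (N), some coordinate function therefore has a pole along a prime divisor $D\subset V$ through $\eta$. On $Y$ this function has a pole along $D'$ and is regular at $y$. Thus $y\notin D'$.
\end{proof}

\begin{Thm}\label{main}
For $1\le i\le k$, let $\pi_i:X_i\to W_i$ be a crepant resolution of a normal variety, with exceptional locus a prime divisor $E_i$. If $W=\prod_i W_i$ is locally $\qit$-factorial, then every crepant resolution $\pi^+:X^+\to W$ is isomorphic to
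$$\pi=\prod_i\pi_i:\ X=\prod_i X_i\longrightarrow W.$$
\end{Thm}
\begin{proof}
Let $p_i:X\to X_i$ be the projections. The resolution $\pi$ is crepant, and its exceptional prime divisors are the $F_i=p_i^{-1}(E_i)$. We use Lemma \ref{same} to identify the divisors of $X$ with those of $X^+$. This respects images in $W$ and divisors of rational functions.

Let $v$ be a discrete valuation of $\cit(W)$ with a center $w\in W$. By properness it has centers $x\in X$ and $x^+\in X^+$ over $w$. For a divisor $A$, let $m(A)$ be the value of $v$ on a local equation of $A$ at $x$, and define $m^+(A)$ in the same way at $x^+$. Both functions are additive. If $A$ is effective, then $m(A)\ge0$, with equality exactly when $A$ misses $x$; likewise for $m^+$ and $x^+$. Put
$$\delta_j=m(F_j)-m^+(F_j).$$

Let $D$ be a prime divisor of $W$, and choose $r>0$ with $rD$ Cartier. The pull-backs of $rD$ to $X$ and to $X^+$ are defined by the same equations, so they are the same divisor $r(D'+\sum_j a_j(D)F_j)$. Here $a_j(D)\geq 0$, and $a_j(D)>0$ exactly when $\pi(F_j)\subset D$. On this divisor both $m$ and $m^+$ take the value $v(f)$, where $f$ is an equation of $rD$ at $w$. Hence
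\begin{equation}\label{rel}
m^+(D')-m(D')=\sum_j a_j(D)\,\delta_j .
\end{equation}

First apply Lemma \ref{avoid} to $\pi_i$, $E_i$ and the point $p_i(x)$. It gives a prime divisor $D_i\subset W_i$; take $D=D_i\times\prod_{j\ne i}W_j$. Then $D$ contains $\pi(F_j)$ exactly when $j=i$, and $D'=p_i^{-1}(D_i')$ misses $x$. So (\ref{rel}) reads
$$a_i(D)\,\delta_i=m^+(D')\ge0 .$$
Thus $\delta_i\ge0$ for every $i$.

Next apply Lemma \ref{avoid} to $\pi^+$, $F_i$ and the point $x^+$. It gives a prime divisor $D\subset W$ with $a_i(D)>0$ and $m^+(D')=0$. Since all the $\delta_j$ are non-negative, (\ref{rel}) now yields
$$a_i(D)\,\delta_i\le\sum_j a_j(D)\,\delta_j=-m(D')\le0 .$$
Thus $\delta_i=0$ for every $i$, and (\ref{rel}) shows that $m=m^+$ on all divisors.

In particular, the divisor of poles of a rational function misses $x$ if and only if it misses $x^+$. By (N), $\cO_{X,x}=\cO_{X^+,x^+}$ inside $\cit(W)$. Every closed point of $X$ or of $X^+$ is the center of some such $v$, namely the order of vanishing at that point. So $X\dashrightarrow X^+$ and its inverse are regular everywhere.
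\end{proof}

The application to symmetric products in Corollary 2.3 \cite{FN} now extends to non-projective resolutions.

\begin{Cor}
Let $S_1,\dots,S_k$ be smooth quasi-projective surfaces and let $n_1,\dots,n_k\geq 2$. Up to isomorphism, the product of the Hilbert--Chow morphisms
$$\prod_i \mathrm{Hilb}^{n_i}(S_i)\longrightarrow\prod_i\mathrm{Sym}^{n_i}(S_i)$$
is the only crepant resolution of its target.
\end{Cor}
\begin{proof}
Each Hilbert--Chow morphism is a crepant resolution whose exceptional locus is a prime divisor (Section 7.4 \cite{BK}). The target is the quotient of a smooth variety by a finite group, hence normal and locally $\qit$-factorial.
\end{proof}

\begin{Rque}
S. Boissi\`ere, O. Gabber and O. Serman \cite{BGS} proved that a product of locally $\qit$-factorial complex varieties is locally $\qit$-factorial. They pointed out that, in the theorem of \cite{FN}, it is therefore enough to assume this property for the factors. The same holds for Theorem \ref{main}. Their result is not used above.
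\end{Rque}

\begin{Exam}
The $\qit$-factoriality enters only through (\ref{rel}), and a standard toric example shows that it cannot be omitted, even for $k=1$. Let $W$ be the affine toric threefold of the cone over the quadrilateral with vertices $(1,0)$, $(1,1)$, $(0,1)$, $(-1,-1)$, placed at height one. Joining $(0,0)$ to the four vertices gives a unimodular triangulation, hence a crepant resolution, whose exceptional locus is a prime divisor. Replacing the edge from $(0,0)$ to $(1,1)$ by the edge from $(1,0)$ to $(0,1)$ gives another unimodular triangulation, and the two resolutions are not isomorphic.
\end{Exam}

\end{document}
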